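\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Thi}{T_{\mathrm{hi}}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddd}{\,\text{\rm\dj}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of local and global boundedness]
{A short proof of the Besov-Lipschitz and Triebel-Lizorkin estimates for
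Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35S30, 42B20, 42B35, 35L05}
\keywords{Fourier integral operators, Besov-Lipschitz spaces,
Triebel-Lizorkin spaces, wave equation}

\begin{abstract}
We give a short and self-contained proof of the local and global endpoint
estimates of Israelsson, Rodr\'iguez-L\'opez and Staubach for Fourier integral
operators on $B^s_{p,q}(\R^n)$ and $F^s_{p,q}(\R^n)$, quasi-Banach scales
included. Both families of estimates come from one inequality for a single
Littlewood-Paley piece acting on dyadic cubes. We use no second dyadic
decomposition, no atoms, no sharp maximal function, no asymptotic calculus, and
no interpolation or duality theory of these spaces. We also show that in
dimension one the global statement needs an extra hypothesis when $p\leq1$ or
$p=\infty$.
\end{abstract}

\maketitle

\section{Introduction}

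A solution of the wave equation
\begin{equation}\label{eq:wave}
\partial_t^2u=\Delta u,\qquad u(0,\cdot)=v,\quad \partial_tu(0,\cdot)=w,
\end{equation}
can be less regular than its data, if regularity is measured in $L^p(\R^n)$ with
$p\neq2$. After the $L^{p'}\to L^p$ estimates of P.~Brenner \cite{Brenner}, the
exact loss in $L^p$ was found by J.~Peral \cite{Peral} and A.~Miyachi
\cite{Miyachi}. It amounts to
\[
\mu=\mu(p):=(n-1)\Big|\frac1p-\frac12\Big|
\]
derivatives. A.~Seeger, C.~Sogge and E.~Stein \cite{SSS} proved the corresponding
local estimate for Fourier integral operators (FIOs)
\begin{equation}\label{eq:FIO}
T^\varphi_af(x)=\int_{\R^n}e^{i\varphi(x,\xi)}a(x,\xi)\,\widehat f(\xi)\ddd\xi,
\qquad \ddd\xi:=(2\pi)^{-n}\dd\xi .
\end{equation}

A.~Israelsson, S.~Rodr\'iguez-L\'opez and W.~Staubach \cite{IRS} carried this
over to the Besov-Lipschitz and Triebel-Lizorkin scales. Their main results
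\cite[Theorems 5.8 and 7.1]{IRS} state that, for an amplitude of order $m$ and
all $s\in\R$,
\begin{align}
T^\varphi_a&:B^{s+m+\mu}_{p,q}(\R^n)\to B^s_{p,q}(\R^n),
&&0<q\leq\infty,\label{eq:mainB}\\
T^\varphi_a&:F^{s+m+\mu}_{p,q}(\R^n)\to F^s_{p,q}(\R^n),
&&\min(2,p)\leq q\leq\max(2,p),\label{eq:mainF}
\end{align}
locally for $0<p\leq\infty$ and globally for $\frac n{n+1}<p\leq\infty$. For
\eqref{eq:mainB} they combine the second dyadic decomposition of \cite{SSS} with
anisotropic maximal functions and the parameter-dependent calculus of \cite{RRS}.
For \eqref{eq:mainF} they add a separate argument. It involves atoms and a Riesz
transform characterisation of local Hardy spaces, the globalisation method of
M.~Ruzhansky and M.~Sugimoto \cite{RS}, duality, and complex interpolation of
quasi-Banach spaces.

Other routes are known. M.~Pramanik, K.~Rogers and A.~Seeger \cite{PRS} had used
the sharp maximal function and analytic interpolation to prove the stronger local
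estimate $F^{m+\mu}_{p,p}\to F^0_{p,q}$ for $n\geq2$, $2<p<\infty$ and all $q>0$.
With their theorem, a composition theorem, and atomic and molecular
decompositions, A.~Israelsson, T.~Mattsson and W.~Staubach \cite{IMS} extended
\cite{IRS} to more values of $q$ and to general H\"ormander classes. For $q=2$ one
can also pass through the Hardy spaces for FIOs of H.~Smith \cite{Smith}, which
are developed by means of tent spaces in \cite{HPR} and, for $p<1$, in \cite{LRS}.

Here we derive both \eqref{eq:mainB} and \eqref{eq:mainF} from one inequality. Let
$S$ be an FIO of order zero with frequencies of size $2^j$, and let $A_lf$ be the
quadratic mean of $f$ over the dyadic cubes of side $2^{-l}$. Then
\begin{equation}\label{eq:intro}
\|Sf\|_{p}+\|S^*f\|_p\lesssim2^{l\mu}\|A_lf\|_{p},
\qquad 0\leq l\leq j,\quad 0<p\leq2 .
\end{equation}
The loss is thus governed by the size of the cubes and not by the frequency. The
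choice $l=j$ gives \eqref{eq:mainB}. For $l<j$ one gains the factor
$2^{-(j-l)\mu}$. Telescoping a running maximum converts this gain into
\eqref{eq:mainF}, in the stronger form of \cite{PRS}, when $n\geq2$ and $p\neq2$.
The proof of \eqref{eq:intro} is global from the start. The local results follow
because a non-degenerate phase agrees, near each point, with a global one.

Besides textbook inequalities we only quote Hadamard's inverse function theorem,
the Riesz-Thorin theorem and the Hardy-Littlewood maximal theorem. In dimension
one we also quote the Fefferman-Stein inequality and M.~Riesz's theorem.

One case of the statements in \cite{IRS} cannot be recovered, because it is false.
For $n=1$, the phase $x|\xi|$ contradicts the global estimates when $p\leq1$ or
$p=\infty$. In that case we prove them under the extra condition \eqref{eq:extra},
which holds for the wave equation. In all other cases no hypothesis is added.

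What we offer as new is the proof, and several of its ingredients are borrowed.
Using $L^2$ on an exceptional set and kernel bounds outside it is the method of
\cite{SSS}. The sublevel sets of our weight $W$ are essentially the exceptional
sets of X.~Ye, C.~Zhang and X.~Zhu \cite{YZZ}, and $W$ is built from the parabolic
distance of \cite{Smith,HPR}. The closest relative of \eqref{eq:intro} is
\cite[Lemma 1.2]{PRS}, which is a dual variant of the case $p=1$. A gain on large
cubes is also what allows frequencies to be summed in \cite{HNS}. The integration
by parts in Lemma~\ref{lem:ibp} is classical (see \cite[Chapter 8]{BCD}), and
Lemma~\ref{lem:davis} is modelled on the martingale decomposition of B.~Davis
\cite{Davis}. The $L^2$ and low frequency estimates follow the lines of
\cite{DS,IRS}.

Section~\ref{sec:prelim} fixes the notation and the hypotheses.
Section~\ref{sec:kernel} contains the kernel estimates, and
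Section~\ref{sec:global} reduces local phases to global ones. We prove
\eqref{eq:intro} and \eqref{eq:mainB} in Section~\ref{sec:besov}
(Theorem~\ref{thm:B}), and \eqref{eq:mainF} in Section~\ref{sec:TL} for $n\geq2$
(Theorem~\ref{thm:F}) and in Section~\ref{sec:one} for $n=1$
(Theorem~\ref{thm:one}). Section~\ref{sec:example} gives the counterexample, and
Section~\ref{sec:wave} returns to \eqref{eq:wave}.

\section{Definitions and preliminaries}\label{sec:prelim}

The constants implicit in $\lesssim$ and $\approx$ may depend on $n$, on the
exponents and orders of differentiation involved, and on the bounds assumed for
the amplitude and the phase. They never depend on $f$, on a cube, or on the
indices $j,k,l$. We write $\|\cdot\|_p$ for the quasi-norm of $L^p(\R^n)$,
$\jap x=(1+|x|^2)^{1/2}$, and $\bar p=\min(p,1)$, so that $\|\cdot\|_p^{\bar p}$ is
subadditive. For $\varepsilon,t>0$ and $c_j\geq0$ one has
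\begin{equation}\label{eq:seq}
\Big(\sum_j\big(2^{-\varepsilon|j-k|}c_j\big)^t\Big)^{1/t}
\lesssim\sup_j2^{-\varepsilon|j-k|/2}c_j .
\end{equation}
Hence the $\ell^q$ quasi-norm in $k$ of the left-hand side is
$\lesssim\|c\|_{\ell^q}$, for all $0<q\leq\infty$.

Let $\D_l$, $l\geq0$, be the set of dyadic cubes of side $2^{-l}$, and let $Q_l(x)$
be the one containing $x$. Fix a radial $\psi_0\in\mathcal C_c^\infty(B(0,2))$ with
$\psi_0\geq0$ and $\psi_0=1$ on $B(0,1)$. Put
$\psi_j=\psi_0(2^{-j}\cdot)-\psi_0(2^{1-j}\cdot)$ for $j\geq1$, and
\[
f_j:=\psi_j(D)f,\qquad f_j^*(x):=\sup_{Q_j(x)}|f_j|,\qquad
A_lf(x):=\Big(2^{ln}\int_{Q_l(x)}|f|^2\Big)^{1/2}.
\]

\begin{defn}
For $s\in\R$ and $0<p,q\leq\infty$, the spaces $B^s_{p,q}$ and $F^s_{p,q}$ consist of
those $f\in\Sch'(\R^n)$ for which, respectively,
\[
\|f\|_{B^s_{p,q}}:=\big\|(2^{js}f_j)_{j\geq0}\big\|_{\ell^q(L^p)},\qquad
\|f\|_{F^s_{p,q}}:=\big\|(2^{js}f_j)_{j\geq0}\big\|_{L^p(\ell^q)}
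\]
is finite. As usual \cite{FJ}, for $q<p=\infty$ the second formula is replaced by
\[
\|f\|_{F^s_{\infty,q}}^q:=\sup_{l\geq0}\ \sup_{Q\in\D_l}\frac1{|Q|}\int_Q
\sum_{j\geq l}|2^{js}f_j|^q .
\]
\end{defn}

Thus $F^0_{\infty,2}=\mathrm{bmo}$, which is the meaning of this space in the proofs
of \cite{IRS}.

Let $\M$ be the Hardy-Littlewood maximal operator. It is bounded on $L^p$ for
$p>1$, and on $L^p(\ell^q)$ for $1<p<\infty$ and $1<q\leq\infty$ \cite{FS}. With
$\rho_j(x):=2^{jn}(1+2^j|x|)^{-n-1}$ and $h\geq0$, one has $\rho_j*h\lesssim\M h$ and
\begin{equation}\label{eq:rho}
\rho_j*h(y)\leq(1+2^j|x-y|)^{n+1}\,\rho_j*h(x).
\end{equation}
All that we need from the theory of function spaces is the following form of
J.~Peetre's inequality \cite{Peetre}.

\begin{lem}\label{lem:peetre}
Let $0<t<\infty$, and let $g\in\Sch'$ have spectrum in $\{|\xi|\leq2^{j+1}\}$. Then
\[
|g(y)|^t\lesssim(1+2^j|x-y|)^{n+1}\,(\rho_j*|g|^t)(x),\qquad x,y\in\R^n.
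\]
\end{lem}

\begin{proof}
By \eqref{eq:rho}, translation and dilation, we may take $x=y=0$ and $j=0$. The
Schwartz function $v=g\,\psi_0^\vee$ has spectrum in $\{|\xi|\leq4\}$, so
$v=\psi_0(D/4)v$, and $\|v\|_\infty\lesssim\|v\|_t$ if $t\geq1$. The same follows for
$t<1$ from $\|v\|_\infty\lesssim\|v\|_1\leq\|v\|_\infty^{1-t}\|v\|_t^t$. Finally,
$\psi_0^\vee(0)>0$ and $|\psi_0^\vee|^t\lesssim\rho_0$.
\end{proof}

In particular $(f_j^*)^t\lesssim\rho_j*|f_j|^t\lesssim\M(|f_j|^t)$. Taking $t=p$, and
then $t<p$, gives
\begin{equation}\label{eq:star}
2^{-jn/p}\|f_j\|_\infty\leq\|f_j^*\|_p\lesssim\|f_j\|_p,\qquad
\big\|\sup_j2^{js}f_j^*\big\|_p\lesssim\|f\|_{F^s_{p,\infty}} .
\end{equation}
Taking $t=q$ gives $F^s_{\infty,q}\hookrightarrow B^s_{\infty,\infty}$. Given this, the
definitions show that $B^s_{p,p}=F^s_{p,p}$ and that, for all $p,q$, all
$q_0\leq q_1$ and all $\varepsilon>0$,
\begin{equation}\label{eq:emb}
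F^s_{p,q_0}\hookrightarrow F^s_{p,q_1}\hookrightarrow B^s_{p,\infty}\hookrightarrow
B^{s-\varepsilon}_{p,q}\cap F^{s-\varepsilon}_{p,q}.
\end{equation}

\begin{defn}
An amplitude $a\in\mathcal C^\infty(\R^n\times\R^n)$ belongs to $S^m$ if
$|\partial_\xi^\alpha\partial_x^\beta a|\lesssim\jap\xi^{m-|\alpha|}$ for all
$\alpha,\beta$. A \emph{phase function} is a real
$\varphi\in\mathcal C^\infty(\R^n\times(\R^n\setminus\{0\}))$, positively homogeneous of
degree one in $\xi$. It belongs to $\Phi^2$ if
\begin{equation}\label{eq:Phi2}
|\partial_\xi^\alpha\partial_x^\beta\varphi(x,\xi)|\lesssim|\xi|^{1-|\alpha|}
\end{equation}
whenever $|\alpha|+|\beta|\geq2$. It is \emph{strongly non-degenerate} (SND) if
$\inf|\det\partial^2_{x\xi}\varphi|>0$.
\end{defn}

\begin{defn}\label{def:LG}
Let $a\in S^m$, let $\varphi$ be a phase function, and let $0<p\leq\infty$. The local
and the global hypothesis are as follows.
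\begin{enumerate}
\item[(L)] There is a compact set $\Gamma\subset\R^n\times\Sph$ such that
$\det\partial^2_{x\xi}\varphi\neq0$ on $\Gamma$, and $a(x,\xi)=0$ whenever
$(x,\xi/|\xi|)\notin\Gamma$.
\item[(G)] The phase $\varphi\in\Phi^2$ is SND and $p>\frac n{n+1}$. If $n=1$ and
$p\notin(1,\infty)$, then also
\begin{equation}\label{eq:extra}
\sup_{x\in\R}|\varphi(x,1)+\varphi(x,-1)|<\infty .
\end{equation}
\end{enumerate}
\end{defn}

The local hypothesis of \cite{IRS} is (L) with $\Gamma=\mathcal K\times\Sph$, where the
compact set $\mathcal K$ contains the $x$-support of $a$. The global one is (G)
without \eqref{eq:extra}.

Suppose that $\varphi\in\Phi^2$ is SND. Then $\partial^2_{x\xi}\varphi$ and its inverse
are bounded. Hadamard's theorem \cite[Theorem 1.22]{Schwartz} says that a smooth
map $\R^n\to\R^n$ whose differential has a uniformly bounded inverse is a
diffeomorphism. So $x\mapsto\nabla_\xi\varphi(x,\xi)$ is a diffeomorphism whose
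Jacobian has modulus $\approx1$, and
\begin{equation}\label{eq:bilip}
|\nabla_\xi\varphi(x,\xi)-\nabla_\xi\varphi(x',\xi)|\approx|x-x'| .
\end{equation}
Differentiating Euler's identity $\varphi=\xi\cdot\nabla_\xi\varphi$ gives
$|\nabla_x\varphi|\approx|\xi|$. In particular \eqref{eq:Phi2} holds whenever
$\beta\neq0$.

\begin{lem}\label{lem:ibp}
Let $\phi$ be real and smooth on an open set $\Omega\subset\R^n$, with
$|\partial^\alpha\phi|\lesssim\jap{\nabla\phi}$ there for all $|\alpha|\geq2$. Let
$u\in\mathcal C_c^\infty(\Omega)$, or $u\in\Sch$ if $\Omega=\R^n$. For each $N\geq1$, the
integral $\int e^{i\phi}u$ is a sum of $O(1)$ terms
\[
\int e^{i\phi}\,c\,\partial^\beta u,\qquad\text{where }|\beta|\leq N
\text{ and }|c|\lesssim\jap{\nabla\phi}^{-N}\text{ on }\Omega .
\]
If $\phi$ is positively homogeneous of degree one, then each $c$ is positively
homogeneous of some degree in $[-N,0]$.
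\end{lem}

\begin{proof}
One has $e^{i\phi}=(v_0+\sum_\nu v_\nu\partial_\nu)e^{i\phi}$ with
$v_0=\jap{\nabla\phi}^{-2}$ and $v_\nu=-i\jap{\nabla\phi}^{-2}\partial_\nu\phi$. By the
chain rule, $v_0,\dots,v_n$ and all their derivatives are
$O(\jap{\nabla\phi}^{-1})$. After $N$ integrations by parts, each coefficient $c$ is,
up to sign, a product of $N$ such functions, carrying at most $N$ derivatives in
all. If $\phi$ has degree one, then $v_0,\dots,v_n$ have degree zero.
\end{proof}

\section{Kernel estimates without the second dyadic decomposition}
\label{sec:kernel}

In this section $\varphi\in\Phi^2$ is SND.

\begin{defn}\label{def:piece}
Let $j\geq1$ and $\lambda=2^j$. A \emph{piece of level $j$} is an operator
$S=T^\varphi_b$, where $b$ is smooth, vanishes unless $\lambda/4\leq|\xi|\leq4\lambda$,
and satisfies $|\partial_\xi^\alpha b|\lesssim\lambda^{-|\alpha|}$ for all $\alpha$. It
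acts on functions through its kernel
\[
K(x,y)=\int e^{i\Theta(\xi)}b(x,\xi)\ddd\xi,\qquad
\Theta(\xi):=\varphi(x,\xi)-y\cdot\xi .
\]
\end{defn}

No bounds are required on the $x$-derivatives of $b$. For $\omega\in\Sph$ put
\[
d_\omega(x,y):=|\Theta(\omega)|+|\nabla\Theta(\omega)|^2=|z\cdot\omega|+|z|^2,
\qquad z:=\nabla_\xi\varphi(x,\omega)-y .
\]
The set of $z$ with $|z\cdot\omega|+|z|^2\leq r$ has measure $O(r^{(n+1)/2})$. We can
use $z$ as the variable of integration in place of either $x$ or $y$, and so
\begin{equation}\label{eq:plate}
\int\Big(1+\frac{d_\omega}r\Big)^{-n-1}\dd x
+\int\Big(1+\frac{d_\omega}r\Big)^{-n-1}\dd y\lesssim r^{\frac{n+1}2},\qquad r>0 .
\end{equation}
Below, $\mathrm d\omega$ is surface measure on $\Sph$ (counting measure if $n=1$).

\begin{lem}\label{lem:kernel}
For every $N$, a piece of level $j$ satisfies
\begin{equation}\label{eq:kernel}
|K(x,y)|\lesssim\lambda^n\int_{\Sph}\big(1+\lambda d_\omega(x,y)\big)^{-N}\dd\omega .
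\end{equation}
Moreover $\|Sf\|_p\lesssim2^{j\mu}\|f\|_p$ for $1\leq p\leq\infty$.
\end{lem}

\begin{proof}
Substituting $\xi=\sqrt\lambda\,\eta$, we get
$K=\lambda^{n/2}\int e^{i\phi}u\ddd\eta$ with $\phi=\sqrt\lambda\,\Theta$ and
$u(\eta)=b(x,\sqrt\lambda\,\eta)$. For $|\eta|>\sqrt\lambda/8$ and $|\alpha|\geq2$ we have
$|\partial^\alpha\phi|\lesssim\lambda^{1-|\alpha|/2}\leq1$. Apply Lemma~\ref{lem:ibp} with
$2N$ in place of $N$, and pass to polar coordinates
$\eta=\sqrt\lambda\,\varrho\,\omega$. This writes $K$ as a sum of $O(1)$ terms
\[
\frac{\lambda^n}{(2\pi)^n}\int_{\Sph}c(\sqrt\lambda\,\omega)
\int_{1/4}^4e^{i\lambda\varrho\Theta(\omega)}\,
\lambda^{|\beta|/2}(\partial_\xi^\beta b)(x,\lambda\varrho\omega)\,
\varrho^{n-1+\deg c}\dd\varrho\dd\omega ,
\]
where $|c(\sqrt\lambda\,\omega)|\lesssim(1+\lambda|\nabla\Theta(\omega)|^2)^{-N}$. The
amplitude of the inner integral is supported in $[1/4,4]$, and all its
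$\varrho$-derivatives are $O(1)$. That integral is therefore
$O((1+\lambda|\Theta(\omega)|)^{-N})$, which proves \eqref{eq:kernel}.

By \eqref{eq:kernel} and \eqref{eq:plate} with $r=1/\lambda$, both $\int|K|\dd x$ and
$\int|K|\dd y$ are $O(\lambda^{(n-1)/2})$. This is the second claim for $p=1$ and
$p=\infty$. The kernel of $SS^*$ is
\[
\lambda^n\int e^{i\phi(\eta)}\,b(x,\lambda\eta)\,\overline{b(x',\lambda\eta)}\ddd\eta,
\qquad\text{now with }\phi(\eta)=\lambda\big(\varphi(x,\eta)-\varphi(x',\eta)\big).
\]
For $|\eta|>1/8$ and $|\alpha|\geq2$, \eqref{eq:Phi2} and \eqref{eq:bilip} give
$|\partial^\alpha\phi|\lesssim\lambda|x-x'|\approx|\nabla\phi|$. By Lemma~\ref{lem:ibp}
this kernel is $O(\rho_j(x-x'))$, which settles $p=2$. The Riesz-Thorin theorem
gives the other exponents.
\end{proof}

The next lemma says that the points influenced by a cube of side $r$ occupy a set
of measure $O(r)$.

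\begin{lem}\label{lem:weight}
Let $0<r\leq1$ and $W(x,y):=1+r^{-1}\min_{\omega\in\Sph}d_\omega(x,y)$. Then
\begin{enumerate}
\item[\emph{(i)}] $W(x',y')\approx W(x,y)$ if $|x-x'|+|y-y'|\leq\sqrt n\,r$;
\item[\emph{(ii)}] $\int W^{-n-1}\dd x+\int W^{-n-1}\dd y\lesssim r$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the vector $z$ moves by $O(r)$. Since $r^2\leq r$, this changes
$r+|z\cdot\omega|+|z|^2$ by at most a bounded factor.

For (ii), fix $x,y$, let $\omega_0$ be a minimiser, and let
$|\omega-\omega_0|\leq\sqrt r$. The segment $[\omega_0,\omega]$ lies in $\{|\xi|\geq1/2\}$,
where the second derivatives of $\Theta$ are bounded. Hence
\[
|\nabla\Theta(\omega)|\leq|\nabla\Theta(\omega_0)|+C\sqrt r,\qquad
|\Theta(\omega)|\leq|\Theta(\omega_0)|+\sqrt r\,|\nabla\Theta(\omega_0)|+Cr ,
\]
and so $1+d_\omega/r\lesssim W$. These $\omega$ fill a cap of measure
$\gtrsim r^{(n-1)/2}$, whence
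\[
W^{-n-1}\lesssim r^{-\frac{n-1}2}\int_{\Sph}\Big(1+\frac{d_\omega}r\Big)^{-n-1}\dd\omega .
\]
Now integrate in $x$ or in $y$, and use \eqref{eq:plate}.
\end{proof}

\section{Globalisation of the phase function}\label{sec:global}

Away from $\xi=0$, an operator satisfying (L) is a finite sum of global ones.

\begin{lem}\label{lem:extend}
Assume \emph{(L)}. There are finitely many amplitudes $a^\nu\in S^m$ and SND phases
$\varphi^\nu\in\Phi^2$ such that $e^{i\varphi}a=\sum_\nu e^{i\varphi^\nu}a^\nu$ for
$|\xi|\geq1/2$.
\end{lem}

\begin{proof}
Fix $(x_0,\omega_0)\in\Gamma$, let $H=\partial^2_{x\xi}\varphi(x_0,\omega_0)$, and write
\[
\varphi=\varphi_0+E,\qquad\varphi_0(x,\xi):=\varphi(x_0,\xi)+(x-x_0)\cdot H\xi .
\]
Then $\varphi_0\in\Phi^2$, and its mixed Hessian is the invertible matrix $H$. We have
$E(x_0,\cdot)=0$. At $(x_0,\omega_0)$ we have $\partial^2_{x\xi}E=0$ and, by Euler's
identity, $\nabla_xE=0$. Let $\varepsilon>0$ be small. For $|x-x_0|\leq2\varepsilon^2$
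and $|\xi-\omega_0|\leq2\varepsilon$, Taylor's formula gives the first two of the bounds
\[
\partial^2_{x\xi}E=O(\varepsilon),\qquad\nabla_xE=O(\varepsilon^2),\qquad
\nabla_\xi E=O(\varepsilon^3),\qquad E=O(\varepsilon^4),
\]
and integration from $x_0$ to $x$ gives the other two. Put
\[
\chi(x,\xi):=\psi_0\big(\varepsilon^{-2}(x-x_0)\big)\,
\psi_0\big(\varepsilon^{-1}(\xi/|\xi|-\omega_0)\big).
\]
By Leibniz's rule $\partial^2_{x\xi}(\chi E)=O(\varepsilon)$ for $|\xi|=1$, and hence for
all $\xi\neq0$. So, for a small fixed $\varepsilon$, the phase $\varphi_0+\chi E$ is SND.
It is in $\Phi^2$ because $\chi E$ has compact $x$-support, and it equals $\varphi$ in
a conic neighbourhood of $(x_0,\omega_0)$.

Cover $\Gamma$ by finitely many such neighbourhoods, with phases $\varphi^\nu$. Choose
$\chi^\nu\in\mathcal C_c^\infty(\R^n\times\Sph)$ supported in them, with
$\sum_\nu\chi^\nu=1$ on $\Gamma$. It remains to set
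$a^\nu(x,\xi)=(1-\psi_0(4\xi))\,\chi^\nu(x,\xi/|\xi|)\,a(x,\xi)$.
\end{proof}

\section{Boundedness of FIOs on Besov-Lipschitz spaces}\label{sec:besov}

\subsection{A Littlewood-Paley piece acting on dyadic cubes}

The following is the central estimate of the paper.

\begin{prop}\label{prop:key}
Let $\varphi\in\Phi^2$ be SND, and let $S$ be a piece of level $j$. Then
\begin{align}
\|Sf\|_p+\|S^*f\|_p&\lesssim2^{l\mu}\|A_lf\|_p
&&\text{for }0<p\leq2,\ 0\leq l\leq j,\label{eq:key}\\
\|A_lSf\|_p&\lesssim2^{l\mu}\|f\|_p
&&\text{for }2\leq p\leq\infty,\ l\geq0,\label{eq:keydual}\\
\|Sf_j\|_p&\lesssim2^{j\mu}\|f_j\|_p
&&\text{for }0<p\leq\infty.\label{eq:keyB}
\end{align}
\end{prop}

\begin{proof}
\textbf{Step 1 -- One cube.}
Let $p\leq1$, $l\leq j$ and $r=2^{-l}$, so that $\lambda r\geq1$. Let $f\in L^2$ vanish
outside a cube $Q\in\D_l$ with centre $y_Q$, and put $w(x)=W(x,y_Q)\geq1$. By
Lemma~\ref{lem:weight}(ii) we can fix $N\geq n$ so large that
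\begin{equation}\label{eq:w}
\|w^{-N}\|_{p/(1-p)}\lesssim r^{\frac1p-1}.
\end{equation}
By Lemma~\ref{lem:weight}(i) there is a constant $C$ such that $w(x)>C$ implies
$W(x,y)\geq2$, and hence $d_\omega(x,y)\geq rW(x,y)/2\gtrsim rw(x)$, for all $y\in Q$ and
all $\omega$. We use \eqref{eq:kernel} with the exponent $N+n+1$, and then
\eqref{eq:plate}, to get
\[
\int_{\{w>C\}}w(x)^N|K(x,y)|\dd x\lesssim(\lambda r)^{-N}\lambda^{\frac{n-1}2}
\leq r^{-\frac{n-1}2},\qquad y\in Q .
\]
The set $\{w\leq C\}$ has measure $O(r)$ by Lemma~\ref{lem:weight}(ii), and there we
use the Cauchy-Schwarz inequality. Since $\|Sf\|_2\lesssim\|f\|_2$ and
$\|f\|_1\leq r^{n/2}\|f\|_2$, we obtain
\[
\|w^NSf\|_1\lesssim r^{\frac12}\|Sf\|_2+r^{-\frac{n-1}2}\|f\|_1
\lesssim r^{\frac12}\|f\|_2 .
\]
H\"older's inequality and \eqref{eq:w} now yield
\[
\|Sf\|_p\lesssim r^{\frac1p-\frac12}\|f\|_2=2^{l\mu}\|A_lf\|_p .
\]
Everything we have used is symmetric in $x$ and $y$. So the same holds for $S^*$,
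with the weight $W(y_Q,\cdot)$.

\medskip\noindent
\textbf{Step 2 -- Proof of \eqref{eq:key}.}
For $p\leq1$, apply Step~1 to each $f\mathbf 1_Q$, $Q\in\D_l$, and add the $p$-th
powers. For $p=2$, use Lemma~\ref{lem:kernel}. Now $\|A_lf\|_p$ is the $\ell^p$ norm of
the Hilbert space valued sequence $f|_Q\in L^2(Q,\mathrm dx/|Q|)$, where each index
$Q\in\D_l$ has mass $|Q|$. The Riesz-Thorin theorem holds for such spaces
\cite[Theorem 5.1.2]{BL}, and gives the range $1<p<2$.

\medskip\noindent
\textbf{Step 3 -- Proof of \eqref{eq:keydual} and \eqref{eq:keyB}.}
The norms $\|A_l\cdot\|_p$ and $\|A_l\cdot\|_{p'}$ are dual to each other, and
$\mu(p)=\mu(p')$. So for $l\leq j$, \eqref{eq:keydual} is the dual of \eqref{eq:key} for
$S^*$. For $l>j$ it follows from $\|A_lSf\|_p\leq\|Sf\|_p$ and
Lemma~\ref{lem:kernel}. That lemma also contains \eqref{eq:keyB} for $p\geq1$. For
$p<1$, take $l=j$ in \eqref{eq:key}, and use $A_jf_j\leq f_j^*$ and \eqref{eq:star}.
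\end{proof}

\subsection{The high frequency portion}

Put $\Psi_0=\psi_0(\cdot/2)$, and $\Psi_j=\psi_0(2^{-j-1}\cdot)-\psi_0(2^{2-j}\cdot)$ for
$j\geq1$. Then $\Psi_j\psi_j=\psi_j$, and for $j\geq1$ the support of $\Psi_j$ lies in
$\{2^{j-2}\leq|\xi|\leq2^{j+2}\}$. Let $T_j$ be the FIO with phase $\varphi$ and
amplitude $a\Psi_j$, acting through its kernel. For $f\in\Sch$,
\begin{equation}\label{eq:split}
T^\varphi_af=T_0f_0+\Thi f,\qquad\Thi f:=\sum_{j\geq1}T_jf_j .
\end{equation}
We shall see that the right-hand side makes sense for all $f$ in the spaces under
consideration, and we take it as the definition of $T^\varphi_af$. No density
argument is then needed.

Note that $\psi_k^\vee=2^{kn}\kappa(2^k\cdot)$, where $\kappa$ is one of two fixed
Schwartz functions, according as $k=0$ or $k\geq1$. In the second case
$\widehat\kappa$ vanishes near the origin, so
\begin{equation}\label{eq:kappa}
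\kappa=\Delta^N\kappa_N\quad\text{with }\kappa_N\in\Sch,\qquad N\geq0,\ k\geq1 .
\end{equation}
The next lemma takes the place of the calculus of \cite{RRS}. We only estimate the
amplitude of the composition, and do not expand it.

\begin{lem}\label{lem:comp}
Let $a\in S^m$, and let $\varphi\in\Phi^2$ be SND. For every integer $N\geq1$, the
operator $2^{N|j-k|-jm}\psi_k(D)T_j$ is a piece of level $j$, uniformly in $j\geq1$ and
$k\geq0$.
\end{lem}

\begin{proof}
Put $\tau=2^{j-k}$. By Fubini's theorem $2^{-jm}\psi_k(D)T_j=T^\varphi_b$, where
\begin{gather*}
b(x,2^j\eta)=\int\kappa(z)\,e^{i\tau h(z,\eta)}u(z,\eta)\dd z,\\
h=2^k\big(\varphi(x-2^{-k}z,\eta)-\varphi(x,\eta)\big),\qquad
u=2^{-jm}(a\Psi_j)(x-2^{-k}z,2^j\eta).
\end{gather*}
This vanishes unless $1/4\leq|\eta|\leq4$. We must show that each derivative
$\partial_\eta^\alpha$ of the integral is $O(2^{-N|j-k|})$. For such $\eta$ we have
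$|\nabla_zh|\approx1$ and, for all $\alpha,\beta$ and all $\gamma\neq0$,
\[
|\partial_\eta^\alpha h|\lesssim|z|,\qquad
|\partial_z^\gamma\partial_\eta^\alpha h|\lesssim2^{-k(|\gamma|-1)},\qquad
|\partial_z^\beta\partial_\eta^\alpha u|\lesssim2^{-k|\beta|}.
\]

If $k\leq j$, then $\partial_\eta^\alpha(e^{i\tau h}u)=e^{i\tau h}u_\alpha$, where
$u_\alpha$ and all its $z$-derivatives are $O(\tau^{|\alpha|}\jap z^{|\alpha|})$. Apply
Lemma~\ref{lem:ibp} in $z$, with phase $\tau h$, amplitude $\kappa u_\alpha$, and
$N+|\alpha|$ in place of $N$. This gives $O(\tau^{-N})$.

If $k>j$, then $2^{-k}\leq\tau<1$, and therefore
$|\partial_z^\beta\partial_\eta^\alpha(e^{i\tau h}u)|\lesssim\tau^{|\beta|}\jap z^{|\alpha|}$.
Integrating by parts with \eqref{eq:kappa} gives $O(\tau^{2N})$.
\end{proof}

If $f$ lies in any Besov-Lipschitz or Triebel-Lizorkin space, then $\|f_j\|_\infty$
grows at most like a power of $2^j$, by \eqref{eq:star} and \eqref{eq:emb}. For large
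$N$, Lemmas~\ref{lem:kernel} and \ref{lem:comp} then give
$\|\psi_k(D)T_jf_j\|_\infty\leq C_f2^{Nk-j}$. Thus the series $\Thi f$ converges in
$B^{-N}_{\infty,\infty}$, and so in $\Sch'$.

From now on we fix $s\in\R$ and write
\[
\sigma:=s+m+\mu,\qquad g_j:=2^{j\sigma}f_j,\qquad u_k:=2^{ks}\psi_k(D)\Thi f .
\]
Lemma~\ref{lem:comp} with $N\geq|s|+\mu+1$ shows that
\begin{equation}\label{eq:uk}
u_k=\sum_{j\geq1}2^{-|j-k|}\,2^{-\mu\max(j,k)}\,S_{k,j}\,g_j ,
\end{equation}
where $S_{k,j}$ is a piece of level $j$, uniformly in $j$ and $k$. All the high
frequency estimates will be read off from this formula.

\begin{prop}\label{prop:highB}
Let $a\in S^m$, and let $\varphi\in\Phi^2$ be SND. Then
$\Thi:B^\sigma_{p,q}\to B^s_{p,q}$ is bounded for all $0<p,q\leq\infty$.
\end{prop}

\begin{proof}
By \eqref{eq:uk} and \eqref{eq:keyB} we have
$\|u_k\|_p^{\bar p}\lesssim\sum_j(2^{-|j-k|}\|g_j\|_p)^{\bar p}$. Now use \eqref{eq:seq}.
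\end{proof}

\subsection{The low frequency portion}

This is the only place where the restriction on $p$ and condition
\eqref{eq:extra} are used.

\begin{prop}\label{prop:low}
Assume \emph{(L)} or \emph{(G)}. Then $\|T_0f_0\|_{B^N_{p,\infty}}\lesssim\|f_0\|_p$ for
every integer $N\geq0$.
\end{prop}

\begin{proof}
\textbf{Step 1 -- The kernel.}
Assume (G), and if $n=1$ assume \eqref{eq:extra} for the moment. Put
$X(x)=\nabla_\xi\varphi(x,e_1)$ and $\theta=\varphi-X(x)\cdot\xi$. Then $\nabla_\xi\theta$
is bounded. For $n\geq2$ this follows from \eqref{eq:Phi2}, since $\Sph$ is
connected, and for $n=1$ it is \eqref{eq:extra}.

Call a function $c(x,\xi)$ \emph{small} if
$|\partial_\xi^\alpha c|\lesssim|\xi|^{1-|\alpha|}$ for all $\alpha$, all $x$ and
$0<|\xi|\leq4$. Products of small functions are small, and so are their products
with amplitudes. The functions $\theta$, $e^{i\theta}-1$ and $\partial_x^\gamma\varphi$
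with $\gamma\neq0$ are small. Hence, for every $\beta$,
\[
\partial_x^\beta\big(e^{i\varphi}a\Psi_0\big)
=e^{iX(x)\cdot\xi}\big(\Psi_0\,\partial_x^\beta a+c\big),
\]
where $c$ is small and supported in $\{|\xi|\leq4\}$. The inverse Fourier transform in
$\xi$ of $\Psi_0\partial_x^\beta a$ decays rapidly, uniformly in $x$. Splitting $c$
smoothly into parts on which $|\xi|\approx2^{-\nu}$, we find
\[
\Big|\int e^{iz\cdot\xi}c(x,\xi)\ddd\xi\Big|
\lesssim\sum_{\nu\geq-2}2^{-\nu(n+1)}(1+2^{-\nu}|z|)^{-n-2}\lesssim\jap z^{-n-1}.
\]
So the kernel $K_0$ of $T_0$ satisfies
$|\partial_x^\beta K_0(x,y)|\lesssim\jap{X(x)-y}^{-n-1}$ for all $\beta$.

\medskip\noindent
\textbf{Step 2 -- The global estimate.}
The kernel of $\psi_k(D)T_0$ is $\int\kappa(z)K_0(x-2^{-k}z,y)\dd z$. Since $X$ is
Lipschitz, Step~1 and \eqref{eq:kappa} give
\[
|\psi_k(D)T_0f_0|\lesssim2^{-kN}\,U\circ X,\qquad U:=\jap\cdot^{-n-1}*|f_0| ,
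\]
and $\|U\circ X\|_p\approx\|U\|_p$. If $p\geq1$, then $\|U\|_p\lesssim\|f_0\|_p$ by Young's
inequality. If $p<1$, splitting the convolution into unit cubes gives
$U^p\lesssim\jap\cdot^{-(n+1)p}*(f_0^*)^p$. As $(n+1)p>n$, the same bound follows from
\eqref{eq:star}.

Now let $n=1$ and $1<p<\infty$, without \eqref{eq:extra}. Then
$T_0=\sum_\pm T_0^\pm\,\mathbf 1_{\{\pm\xi>0\}}(D)$, where $T_0^\pm$ has the amplitude
$a\Psi_0$ and the phase $\xi\,\partial_\xi\varphi(x,\pm1)$. These phases are SND, lie in
$\Phi^2$ and satisfy \eqref{eq:extra}. The two projections are bounded on $L^p$ by
M.~Riesz's theorem, so the previous case applies.

\medskip\noindent
\textbf{Step 3 -- The local estimate.}
Under (L), the amplitude vanishes for $x$ outside a compact set. For $x$ in that
set, all $\partial_x^\gamma\varphi$, including $\varphi$ itself, are small by
homogeneity. Step~1 then works with $X=0$, and gives
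$|\partial_x^\beta K_0(x,y)|\lesssim\jap x^{-L}\jap y^{-n-1}$ for every $L$. As in Step~2,
$|\psi_k(D)T_0f_0(x)|\lesssim2^{-kN}\jap x^{-L}\|f_0\|_\infty$. Take $L>n/p$ and use
\eqref{eq:star}.
\end{proof}

\subsection{Local and global boundedness}

We can now prove \cite[Theorem 5.8]{IRS}.

\begin{thm}\label{thm:B}
Let $m,s\in\R$, $0<p,q\leq\infty$ and $a\in S^m$, and assume \emph{(L)} or \emph{(G)}.
Then $T^\varphi_a$ is bounded from $B^{s+m+\mu}_{p,q}(\R^n)$ to $B^s_{p,q}(\R^n)$.
\end{thm}

\begin{proof}
The first term of \eqref{eq:split} is handled by Proposition~\ref{prop:low} and
\eqref{eq:emb}. The second is handled by Proposition~\ref{prop:highB}. Under (L) we
first apply Lemma~\ref{lem:extend}, as we may since $\Thi$ only involves frequencies
$|\xi|\geq1/2$.
\end{proof}

\section{Boundedness of FIOs on Triebel-Lizorkin spaces}\label{sec:TL}

\subsection{The high frequency portion}

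To exploit the cubes with $l<j$ in Proposition~\ref{prop:key}, we use the following
variant of the Davis decomposition.

\begin{lem}\label{lem:davis}
For $j\geq0$, let $h_j:\R^n\to[0,\infty)$ be constant on each cube of $\D_j$. There are
functions $\delta_l\geq0$, constant on each cube of $\D_l$, such that
\[
h_j\leq\delta_0+\dots+\delta_j\qquad\text{and}\qquad
\sum_l\delta_l^{\,t}\lesssim\sup_jh_j^{\,t},\quad0<t<\infty .
\]
\end{lem}

\begin{proof}
Let $G_l$ be $\max(h_0,\dots,h_l)$ rounded up to an integer power of $2$, with
$G_l=0$ where this maximum vanishes. Put $G_{-1}=0$ and $\delta_l=G_l-G_{l-1}$. At
each point, the non-zero $\delta_l$ are bounded by the corresponding $G_l$, and these
are distinct powers of $2$ not exceeding $2\sup_jh_j$.
\end{proof}

\begin{prop}\label{prop:highF}
Let $n\geq2$ and $a\in S^m$, and let $\varphi\in\Phi^2$ be SND. Then $\Thi$ is bounded
\begin{enumerate}
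\item[\emph{(i)}] from $F^\sigma_{p,\infty}$ to $F^s_{p,p}$, if $0<p<2$;
\item[\emph{(ii)}] from $F^\sigma_{p,p}$ to $F^s_{p,q}$, if $2<p\leq\infty$ and
$0<q\leq\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases $\mu>0$.

\medskip\noindent
\textbf{Step 1 -- The case $0<p<2$.}
Apply Lemma~\ref{lem:davis} to $h_j=2^{j\sigma}f_j^*\geq|g_j|$. With the convention
$0/0=0$, write
\[
g_j=\sum_{l\leq j}g_{j,l},\qquad
g_{j,l}:=\frac{\delta_l}{\delta_0+\dots+\delta_j}\,g_j .
\]
Then $|g_{j,l}|\leq\delta_l$, and so $A_lg_{j,l}\leq\delta_l$. By \eqref{eq:uk} and
\eqref{eq:key},
\[
\|u_k\|_p^{\bar p}\lesssim\sum_j\sum_{l\leq j}
\big(2^{-|j-k|}\,2^{-(j-l)\mu}\,\|\delta_l\|_p\big)^{\bar p}.
\]
We use \eqref{eq:seq} twice, then Lemma~\ref{lem:davis} with $t=p$, and finally
\eqref{eq:star}:
\[
\sum_k\|u_k\|_p^p\lesssim\sum_l\|\delta_l\|_p^p\lesssim\big\|\sup_jh_j\big\|_p^p
\lesssim\|f\|_{F^\sigma_{p,\infty}}^p .
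\]

\medskip\noindent
\textbf{Step 2 -- The case $2<p\leq\infty$.}
By \eqref{eq:emb} we may assume that $q\leq2$. By \eqref{eq:uk} and
\eqref{eq:keydual},
\begin{equation}\label{eq:gain}
\|A_lu_k\|_p\lesssim2^{-(k-l)\mu}c_k,\qquad c_k:=\sum_j2^{-|j-k|}\|g_j\|_p ,
\end{equation}
and $\|c\|_{\ell^p}\lesssim\|f\|_{F^\sigma_{p,p}}$. Since $q\leq2$, the mean of $|u_k|^q$
over $Q_l(x)$ is at most $(A_lu_k(x))^q$. If $p=\infty$, this finishes the proof,
because for $Q\in\D_l$
\[
\frac1{|Q|}\int_Q\sum_{k\geq l}|u_k|^q\leq\sum_{k\geq l}\|A_lu_k\|_\infty^q
\lesssim\|c\|_{\ell^\infty}^q .
\]

If $p<\infty$, let $t\in(1,\infty)$ be the exponent conjugate to $p/q$, and let
$h\geq0$ with $\|h\|_t=1$. Apply Lemma~\ref{lem:davis} to
$h_k(x)=\sup_{Q_k(x)}\rho_k*h$. By \eqref{eq:rho} we have $h_k\lesssim\M h$, so
$\sum_l\|\delta_l\|_t^t\lesssim1$. Lemma~\ref{lem:peetre} gives
$|u_k|^q\lesssim\rho_k*|u_k|^q$, and therefore
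\[
\int|u_k|^qh\lesssim\int|u_k|^qh_k\leq\sum_{l\leq k}\int(A_lu_k)^q\,\delta_l
\lesssim c_k^q\sum_{l\leq k}2^{-(k-l)\mu q}\|\delta_l\|_t .
\]
The last step uses H\"older's inequality and \eqref{eq:gain}. We sum in $k$, using
H\"older's inequality and \eqref{eq:seq}, and obtain
$\int\sum_k|u_k|^qh\lesssim\|c\|_{\ell^p}^q$. The supremum over $h$ of the left-hand
side is $\|\Thi f\|_{F^s_{p,q}}^q$.
\end{proof}

\subsection{Local and global boundedness}

\begin{thm}\label{thm:F}
Let $n\geq2$, $m,s\in\R$, $0<p,q\leq\infty$ and $a\in S^m$, and assume \emph{(L)} or
\emph{(G)}. Then $T^\varphi_a$ is bounded
\begin{enumerate}
\item[\emph{(i)}] from $F^{s+m+\mu}_{p,\infty}(\R^n)$ to $F^s_{p,p}(\R^n)$, if $p<2$;
\item[\emph{(ii)}] from $F^{s+m+\mu}_{p,p}(\R^n)$ to $F^s_{p,q}(\R^n)$, if $p>2$;
\item[\emph{(iii)}] from $F^{s+m+\mu}_{p,q}(\R^n)$ to $F^s_{p,q}(\R^n)$, if $p<2$ and
$q\geq p$, if $p=q=2$, or if $p>2$ and $q\leq p$;
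\item[\emph{(iv)}] on $F^s_{p,q}(\R^n)$ for every $q$, if $m<-\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i) and (ii), repeat the proof of Theorem~\ref{thm:B} with
Proposition~\ref{prop:highF} in place of Proposition~\ref{prop:highB}. Part (iii)
then follows from \eqref{eq:emb} if $p\neq2$, and from Theorem~\ref{thm:B} if
$p=q=2$. For (iv), Theorem~\ref{thm:B} and \eqref{eq:emb} give
$F^s_{p,q}\hookrightarrow B^s_{p,\infty}\to B^{s-m-\mu}_{p,\infty}\hookrightarrow F^s_{p,q}$.
\end{proof}

\begin{rem}
For $n\geq2$, part (iii) contains all four assertions of \cite[Theorem 7.1]{IRS}.
These are the local and the global form of \eqref{eq:mainF}, the estimate on
$F^s_{\infty,2}$, and the estimate on $F^s_{1,q}$, $1\leq q\leq\infty$, which is stated
there for the phase $x\cdot\xi+|\xi|$. Part (iv) contains \cite[Theorem 6.1]{IRS}.
\end{rem}

\section{Triebel-Lizorkin spaces in dimension one}\label{sec:one}

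If $n=1$ then $\mu=0$, and large cubes bring no gain. None is needed, because the
pieces are controlled pointwise by maximal functions.

\begin{prop}\label{prop:one}
Let $n=1$ and $a\in S^m$, and let $\varphi\in\Phi^2$ be SND. Then
$\Thi:F^\sigma_{p,q}\to F^s_{p,q}$ is bounded for all $0<p,q\leq\infty$.
\end{prop}

\begin{proof}
The maps $X_\pm=\partial_\xi\varphi(\cdot,\pm1)$ are bi-Lipschitz. By \eqref{eq:kernel},
a piece of level $j$ has $|K(x,y)|\lesssim\sum_\pm2^j(1+2^j|X_\pm(x)-y|)^{-N}$ for every
$N$. Hence Lemma~\ref{lem:peetre}, \eqref{eq:uk} and \eqref{eq:seq} give, for every
$0<t<\infty$,
\begin{equation}\label{eq:one}
|u_k|^t\lesssim\sum_\pm\sum_j2^{-t|j-k|/2}\,(\rho_j*|g_j|^t)\circ X_\pm .
\end{equation}
If $p<\infty$, take $t<\min(p,q)$, change variables, and use the boundedness of $\M$
on $L^{p/t}(\ell^{q/t})$. The case $p=q=\infty$ is in Proposition~\ref{prop:highB}.

If $q<p=\infty$, take $t=q$ and $Q\in\D_l$ with centre $x_Q$. Sum \eqref{eq:one} over
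$k\geq l$ and average over $Q$. The terms with $j<l$ contribute
$O(\sup_j\|g_j\|_\infty^q)$. For $j\geq l$ we have
\[
\frac1{|Q|}\int_Q\rho_j(X_\pm(x)-y)\dd x\lesssim\rho_l(X_\pm(x_Q)-y).
\]
Indeed, the left-hand side is always $O(2^l)$, and it is
$O(2^{-j}|X_\pm(x_Q)-y|^{-2})$ when $2^l|X_\pm(x_Q)-y|$ is large. So the terms with
$j\geq l$ contribute $O(\|\rho_l*\sum_{j\geq l}|g_j|^q\|_\infty)$. Both contributions are
$O(\|f\|^q_{F^\sigma_{\infty,q}})$: the first by \eqref{eq:emb}, and the second by
splitting the convolution into the intervals of $\D_l$.
\end{proof}

The proof of Theorem~\ref{thm:B}, with Proposition~\ref{prop:one} in place of
Proposition~\ref{prop:highB}, now gives the following (compare
\cite[Theorem 8.1]{IRS}).

\begin{thm}\label{thm:one}
Let $n=1$, $m,s\in\R$, $0<p,q\leq\infty$ and $a\in S^m$, and assume \emph{(L)} or
\emph{(G)}. Then $T^\varphi_a$ is bounded from $F^{s+m}_{p,q}(\R)$ to $F^s_{p,q}(\R)$.
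\end{thm}

\section{The extra hypothesis in dimension one}\label{sec:example}

We show that \eqref{eq:extra} cannot be dropped from (G). Take $n=1$, $a=1$ and
$\varphi(x,\xi)=x|\xi|$. This phase is in $\Phi^2$ and has
$|\partial^2_{x\xi}\varphi|=1$. Define $f\in\Sch$ by $\widehat f=\psi_0(2\,\cdot)$. Then
\[
G(x):=T^\varphi_af(x)=\frac1\pi\int_0^\infty e^{ix\xi}\psi_0(2\xi)\dd\xi
=\frac i{\pi x}+O(x^{-2}),\qquad|x|\to\infty .
\]
Since $\psi_0(D)G=G$, this function lies in no $B^s_{p,q}$ or $F^s_{p,q}$ with $p\leq1$.

For $p=\infty$, consider the Schwartz functions $f^L=f*\mathbf 1_{[-L,L]}$, which are
bounded uniformly in $L$. As $\mathbf 1_{[-L,L]}$ is even, we have
$T^\varphi_af^L=G*\mathbf 1_{[-L,L]}$, and so
\[
T^\varphi_af^L(L)=\int_0^{2L}G(x)\dd x=\frac i\pi\log L+O(1),\qquad L\to\infty .
\]
Both $f^L$ and $T^\varphi_af^L$ have spectrum in $[-1,1]$. On such functions the
quasi-norms of all the spaces $B^s_{\infty,q}$ and $F^s_{\infty,q}$ are equivalent to
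$\|\cdot\|_\infty$. Hence $T^\varphi_a$ is bounded on none of these spaces.

\section{Application to the wave equation}\label{sec:wave}

The symbols of the wave propagators, unlike $e^{it|\xi|}$, are smooth at the origin,
so no restriction on $p$ arises for \eqref{eq:wave}. This difference between the
wave and half-wave equations is also pointed out in \cite{LRS}.

\begin{cor}
Let $s\in\R$, $\tau>0$ and $0<p,q\leq\infty$. The solution of \eqref{eq:wave} satisfies
\[
\sup_{|t|\leq\tau}\|u(t,\cdot)\|_{B^s_{p,q}}\leq
C_\tau\big(\|v\|_{B^{s+\mu}_{p,q}}+\|w\|_{B^{s+\mu-1}_{p,q}}\big).
\]
The same holds with $F$ in place of $B$, if $n=1$ or if $p$ and $q$ are as in
Theorem~\ref{thm:F}\emph{(iii)}.
\end{cor}

\begin{proof}
We have $u=\cos(t|D|)v+|D|^{-1}\sin(t|D|)w$. Split both multipliers by means of
$\psi_0(\xi/4)$. The high frequency parts are sums of FIOs of orders $0$ and $-1$
respectively, with $T_0=0$. Their phases $x\cdot\xi\pm t|\xi|$ are SND and in $\Phi^2$,
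uniformly for $|t|\leq\tau$. So Propositions~\ref{prop:highB}, \ref{prop:highF} and
\ref{prop:one} apply. The low frequency parts $\chi_t$ form a bounded subset of
$\mathcal C_c^\infty(B(0,8))$. Thus $\chi_t(D)f_j=0$ for $j\geq5$. For $j\leq4$ we have
$\|\chi_t(D)f_j\|_p\lesssim\|f_j\|_p$, by Lemma~\ref{lem:peetre} with the exponent $p$
(or trivially, if $p=\infty$).
\end{proof}

For strictly hyperbolic equations with variable coefficients, one applies
Theorems~\ref{thm:B}, \ref{thm:F} and \ref{thm:one} to the usual parametrix; see
\cite[Section 10]{IRS}.

\end{document}
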